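\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\hor}{\mathrm{hor}}

\begin{document}

\title[Cotangent dimensions when $c_1=0$]{Cotangent dimensions of varieties with $c_1=0$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campana's formula $\nu_1^*(X)=\kappa_1^*(X)=q'(X)-\dim X$ computes the numerical and Kodaira dimensions of the cotangent bundle of a smooth model $X$ of a klt variety with $c_1=0$, or of a quotient of a complex torus by a finite group. We give a short proof which treats the two cases together. It rests on one lemma, obtained by evaluating a symmetric differential on a family of equivariant discs and applying Cramer's rule. We also prove directly the vanishing needed on the Calabi--Yau and symplectic factors, without assuming them projective.

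\medskip

\noindent R\'ESUM\'E: Nous donnons une preuve courte de la formule de Campana $\nu_1^*(X)=\kappa_1^*(X)=q'(X)-\dim X$, o\`u $X$ d\'esingularise un quotient fini d'un tore ou un espace k\"ahl\'erien compact klt tel que $c_1=0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: Growth of symmetric differentials.}

To a line bundle $L$ on a connected compact complex manifold $X$ of dimension $n$, we attach the graded vector space
$$R(X,L):=\bigoplus_{m\geq 0}R_m(X,L),\qquad R_m(X,L):=H^0(X,\Sym^m\Omega^1_X\otimes L).$$
We view its elements as $L$-valued holomorphic functions on the total space $TX$, polynomial on the fibres.

\begin{definition}
The number $\nu_1^*(X)+n$ is the least integer $b\geq 0$ such that $\dim R_m(X,L)=O(m^{b-1})$ for every $L$.\footnote{In \cite{Cam} the twists are the effective divisors on $\mathbb P(\Omega^1_X)$. This gives the same number: such a divisor belongs to some $|\cO(k)\otimes L|$, and one of these systems is nonempty as soon as $R(X,L)\neq 0$.} The number $\kappa_1^*(X)+n$ is defined in the same way, using only $L=\cO_X$. Replacing the value $-n$ by $-\infty$ gives $\nu_1(X)$ and $\kappa_1(X)$.

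We write $q'(X)$ for the supremum of $q(X_1):=h^0(X_1,\Omega^1_{X_1})$ over the connected finite \'etale covers $X_1$ of $X$.
\end{definition}

Thus $\nu_1(X)=-\infty$ means that every $R(X,L)$ is finite-dimensional. This includes the case of a point. The number $q'(X)$ is a bimeromorphic invariant, since $\pi_1$ and $q$ are.

Sakai \cite{Sak} introduced $\kappa_1^*$. Campana \cite{Cam} conjectures that $\nu_1^*=\kappa_1^*$ for all compact K\"ahler manifolds; the case $\kappa_1=-\infty$ is the non-vanishing conjecture of \cite{HP20}. The main result of \cite{Cam} (Theorems 4.5 and 5.8, in the numbering of the arXiv version) is the following.

\begin{theorem}\label{main}
Let $X'$ be a connected normal compact complex space of dimension $n>0$, of one of the following two types:

{\rm (a)} $X'$ is K\"ahler (for instance projective), with klt singularities and numerically trivial canonical class;

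{\rm (b)} $X'$ is the quotient of a compact complex torus by a finite group of automorphisms.

Then, for every smooth model $X$ of $X'$:

1. $\nu_1^*(X)=\kappa_1^*(X)=q'(X)-n$.

2. $\nu_1(X)=\kappa_1(X)=-\infty$ exactly when $q'(X)=0$.

3. $\nu_1(X)=\kappa_1(X)=0$ exactly when $X'$ is an \'etale quotient of a torus.
\end{theorem}

To our knowledge, the only earlier proof is that of \cite{Cam}. It reduces (a) to (b), and then (b) to cyclic groups of prime power order with an isolated fixed point. On the way it splits the torus up to isogeny, computes fundamental groups of the quotients, and compares the symmetric differentials of the various pieces. We need none of these steps. The text has three parts.

\smallskip

{\bf 1. Reduction to quotients.} (\S\ref{Sred})

In both cases $X$ is a smooth model of $(A\times Z)/G$, where $A$ is a torus, $G$ is finite and $\nu_1(Z)=-\infty$. In case (a) this uses the Beauville--Bogomolov decomposition, as in \cite{Cam}.

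\smallskip

{\bf 2. Quotients of $A\times Z$.} (\S\ref{Squot})

We compute the invariants of all such quotients. A twisted symmetric differential is a polynomial in the velocity along $A$, with coefficients in a fixed finite-dimensional space. Lemma \ref{key} bounds its degree in each direction moved by an element of $G$ having a fixed point. It remains to count monomials.

The subgroup generated by the elements with fixed points, the associated subtorus, and the idea of bounding this degree all come from \cite[\S5]{Cam}. Local computations of symmetric differentials on cyclic quotients also appear in \cite{Mis} and \cite{HP20}, and equivariant discs are a standard tool in the McKay correspondence \cite{DL}. What we add is a family of discs in which position and velocity vary independently. It handles every twist, and elements of every order, at once.

\smallskip

{\bf 3. Calabi--Yau and symplectic factors.} (\S\ref{Sfac})

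The reduction uses the equality $\nu_1=-\infty$ for these factors. In the projective case this is a theorem of H\"oring--Peternell \cite[Theorem 1.6]{HP19}, extended by Gachet \cite[Theorem 1.2]{Gac}, and \cite{Cam} quotes it. A reader who does the same may stop after \S\ref{Squot}. For singular non-projective factors we know only the weaker statement \cite[Proposition 7]{Wu}, so we give a direct proof covering all cases. It adapts to plurisubharmonic functions the Bochner method of \cite{Kob}, which was extended to singular spaces in \cite{GGK} and \cite{CGGN}.

\section{From klt varieties with $c_1=0$ to quotients.}\label{Sred}

\subsection{Pull-backs and products.}

All manifolds in the next lemma are compact and connected.

\begin{lemma}\label{easy}
1. Let $f:Y\dashrightarrow X$ be dominant, and let $\mu:\widehat Y\to Y$ be a smooth modification such that $\widehat f:=f\circ\mu$ is holomorphic. Given a line bundle $L$ on $X$, put $M:=(\mu_*\widehat f^*L)^{**}$. Then $M$ is a line bundle, $\mu^*M$ is meromorphically isomorphic to $\widehat f^*L$, and $f^*$ injects $R(X,L)$ into $R(Y,M)$. Hence $\nu_1(Y)=-\infty$ implies $\nu_1(X)=-\infty$.

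2. Finite \'etale covers do not change $\kappa_1^*$.

3. Let $Z$ be K\"ahler with $\nu_1(Z)=-\infty$. Then $q'(Z)=0$. Every line bundle $M$ on $Y\times Z$ is of the form $M_1\boxtimes M_2$, and
$$R(Y\times Z,M)=R(Y,M_1)\otimes R(Z,M_2).$$
Hence $\nu_1(Y\times Z)=-\infty$ if also $\nu_1(Y)=-\infty$.
\end{lemma}

\begin{proof}
Claim 1 follows from Hartogs' theorem, since $\mu$ is an isomorphism outside a subset of $Y$ of codimension at least $2$. Claim 2 is the invariance of the Iitaka dimension of $\cO_{\mathbb P(\Omega^1)}(1)$ under finite pull-back. It implies that no finite \'etale cover of $Z$ has a nonzero $1$-form. Thus $H^1(Z,\cO_Z)=0$, and the seesaw principle splits $M$. The K\"unneth formula gives the rest.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}

We quote two structure theorems. A cover is quasi-\'etale if it is finite and \'etale in codimension one.

\smallskip

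$\bullet$ {\it Decomposition} (\cite[Theorem 1.5]{HP19}, \cite[Theorem A]{BGL}). A space of type (a) has a quasi-\'etale cover which is a product of a torus and of irreducible Calabi--Yau or irreducible symplectic varieties. These are compact K\"ahler spaces of dimension at least $2$, with canonical singularities and trivial canonical bundle. On each of their quasi-\'etale covers, the algebra of reflexive forms is generated by a volume form, respectively by a symplectic form.

\smallskip

$\bullet$ {\it Albanese splitting} (\cite[Theorem 8.3]{Kaw}, \cite[Theorem 4.1]{CGGN}). The Albanese map of a compact K\"ahler space with canonical singularities and trivial canonical bundle is surjective with connected fibres. After a finite \'etale base change, it is the projection of a product.

\smallskip

Theorem \ref{main} will follow from the next two statements, proved in \S\ref{Sfac} and \S\ref{Squot} respectively.

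\begin{proposition}\label{factors}
Smooth models of irreducible Calabi--Yau or irreducible symplectic varieties have $\nu_1=-\infty$.
\end{proposition}

Let $A=V/\Lambda$ be a compact complex torus, and let $Z$ be a connected compact K\"ahler manifold with $\nu_1(Z)=-\infty$. Since $q(Z)=0$, the projection of $Y:=A\times Z$ onto $A$ is its Albanese map. An automorphism $g$ of $Y$ therefore induces an affine automorphism of $A$. We denote its linear part by $g_*\in GL(V)$.

\begin{theorem}\label{quot}
Let $G$ be a finite group of automorphisms of $Y=A\times Z$, and let $X$ be a smooth model of $Y/G$, of dimension $n$. Let $C\subset V$ be the sum of the subspaces $(g_*-1)V$, over all $g\in G$ having a fixed point in $Y$. Then
$$\nu_1^*(X)+n=\kappa_1^*(X)+n=q'(X)=\dim V/C.$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, assuming \ref{factors} and \ref{quot}]
In case (b), Claim 1 is Theorem \ref{quot} with $Z$ a point.

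In case (a), the decomposition provides quasi-\'etale covers of $X'$ with canonical singularities and trivial canonical bundle. Their irregularity is at most $n$, by the Albanese splitting. Choose one, $X'_1$, of maximal irregularity. Passing to the Galois closure, we may suppose it Galois over $X'$.

Let $A$ be its Albanese torus. For a suitable $k>0$, the base change of $X'_1\to A$ by $k\cdot 1_A$ is a product $A\times Z'$. Affine automorphisms of $A$ lift through $k\cdot 1_A$, so automorphisms of $X'_1$ lift to $A\times Z'$. Hence $X'=(A\times Z')/G$ for a finite group $G$.

Let $Z$ be the functorial resolution of $Z'$ \cite[Theorem 3.45]{Kol}. This resolution commutes with smooth morphisms, so $G$ acts on $A\times Z$. By maximality of the irregularity, the decomposition of $Z'$ has no torus factor. Proposition \ref{factors} and Lemma \ref{easy} then give $\nu_1(Z)=-\infty$, and Theorem \ref{quot} gives Claim 1.

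Claim 2 follows from Claim 1. For Claim 3, suppose that $\dim V/C=n$. Then $Z$ is a point and $C=0$. An element of $G$ with a fixed point thus has trivial linear part, and is the identity. So $A\to X'$ is \'etale. Conversely, an \'etale quotient of a torus has $q'=n$.
\end{proof}

\section{Quotients of $A\times Z$.}\label{Squot}

\subsection{A lemma on fixed points.}

We keep the notation of Theorem \ref{quot}. Put $d:=\dim V$ and $b:=\dim V/C$, and let $f:Y\dashrightarrow X$ be the natural map. Fix a line bundle $L$ on $X$, and let $M=M_1\boxtimes M_2$ be the line bundle on $Y$ given by Lemma \ref{easy}. Since $TA=V\times A$, we have $TY=V\times(A\times TZ)$ and
$$R(Y,M)=\C[V]\otimes W,\qquad W:=H^0(A,M_1)\otimes R(Z,M_2).$$
The space $W$ is finite-dimensional. Fix a homogeneous basis $\eta_1,\dots,\eta_r$ of it; these are linearly independent $M$-valued functions on $A\times TZ$. For $\sigma\in R_m(X,L)$ we can write, in a unique way,
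\begin{equation}\label{expand}
f^*\sigma=\sum_{k=1}^rP_k\,\eta_k,
\end{equation}
where $P_k\in\C[V]$ is homogeneous of degree $m-\deg\eta_k$.

\begin{lemma}\label{key}
Suppose that $g\in G$ has a fixed point in $Y$. There is a constant $c$, independent of $m$ and $\sigma$, such that every $P_k$ has degree at most $c$ on each affine subspace of $V$ parallel to $(g_*-1)V$.
\end{lemma}

\subsection{Proof of Theorem \ref{quot}.}

We assume Lemma \ref{key} and show that
$$b\ \leq\ q'(X)\ \leq\ \kappa_1^*(X)+n\ \leq\ \nu_1^*(X)+n\ \leq\ b.$$
The third inequality holds by definition.

\smallskip

{\bf Claim 1.} $b\leq q'(X)$.

Let $H<G$ be generated by the elements having a fixed point in $Y$. It contains all the stabilisers, so $Y/H\to Y/G$ is \'etale. Being a sum of images of endomorphisms of $A$, the space $C$ is tangent to a subtorus $A_C$. If $g$ fixes a point above $x_0\in A$, then
$$g(x)-x=(g_*-1)(x-x_0)\in A_C\qquad\text{for all }x\in A.$$
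Hence $Y/H$ maps onto the $b$-dimensional torus $A/A_C$. Pulling $Y/H$ back to a resolution of $Y/G$, we get an \'etale cover with $q\geq b$.

\smallskip

{\bf Claim 2.} $q'(X)\leq\kappa_1^*(X)+n$.

A connected finite \'etale cover $X_1$ of $X$ is dominated by a finite \'etale cover of $Y$. It is thus dominated by a product $A_1\times Z_1$ of finite \'etale covers of $A$ and $Z$. As $q(Z_1)=0$, the $1$-forms of $X_1$ pull back to constant forms on $A_1$. Therefore $\Sym^mH^0(X_1,\Omega^1_{X_1})$ injects into $R_m(X_1,\cO)$, and $q(X_1)\leq\kappa_1^*(X_1)+n=\kappa_1^*(X)+n$.

\smallskip

{\bf Claim 3.} $\nu_1^*(X)+n\leq b$.

Choose a basis of $V$ whose first $d-b$ vectors span $C$, each of them lying in $(g_*-1)V$ for some $g$ with a fixed point. By Lemma \ref{key}, the degree of $P_k$ in each of the first $d-b$ coordinates is bounded independently of $m$ and $\sigma$. Only $O(m^{b-1})$ monomials of degree $m-\deg\eta_k$ satisfy these bounds; if $b=0$ there are none for large $m$. Since the $P_k$ determine $\sigma$, we get $\dim R_m(X,L)=O(m^{b-1})$. \qed

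\subsection{Proof of Lemma \ref{key}.}

Let $N$ be the order of $g$, and $\zeta:=e^{2\pi i/N}$. At a fixed point of $g$, choose local coordinates $y_1,\dots,y_n$ on $Y$ such that
$$y_i\circ g=\zeta^{a_i}y_i,\qquad 1\leq a_i\leq N,$$
and such that $y_1,\dots,y_d$ are affine coordinates on $A$. (Diagonalise $g_*$, and obtain the other coordinates by averaging.) Then $(g_*-1)V$ is spanned by the $\partial/\partial y_i$ with $i\leq d$ and $a_i<N$.

\smallskip

{\bf Step 1: A family of discs.} For $(t,u)$ near $0$ in $\C\times\C^n$, define a point of $Y$ by
$$\Phi(t,u):=\bigl(t^{a_1}u_1/a_1,\ \dots,\ t^{a_n}u_n/a_n\bigr).$$
The map $\Phi$ is a submersion where $t\neq0$, and $\Phi(\zeta t,u)=g\,\Phi(t,u)$. Hence
$$f\circ\Phi(t,u)=\Psi(t^N,u)$$
for a meromorphic map $\Psi(s,u)$ with values in $X$. Indeterminacy loci have codimension at least $2$. We can thus choose $u^0$ such that $\Psi$ and $\mu^{-1}\circ\Phi$ are holomorphic near $(0,u^0)$, where $\mu$ is as in Lemma \ref{easy}. Trivialise $L$ near $\Psi(0,u^0)$, and $M$ near the fixed point. Pulled back by $\Phi$, the identification of $M$ with $f^*L$ is then multiplication by a meromorphic function $h(t,u)\not\equiv0$.

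\smallskip

{\bf Step 2: Tangent vectors which stay bounded on $X$.} For $t\neq0$ and $w\in\C^n$, put
$$\xi:=d\Phi_{(t,u)}\Bigl(t^{1-N}\frac{\partial}{\partial t}+\sum_ia_iw_i\frac{\partial}{\partial u_i}\Bigr).$$
Its image in $TX$ is $d\Psi_{(t^N,u)}\bigl(N\,\partial/\partial s+\sum_ia_iw_i\,\partial/\partial u_i\bigr)$, which extends holomorphically across $t=0$. Consequently
$$S:=\sigma(df(\xi))=h\cdot(f^*\sigma)(\xi)$$
is a holomorphic function of $(t,u,w)$, on a neighbourhood of $(0,u^0,0)$ which does not depend on $m$ or $\sigma$.

Put $v:=u+t^Nw$, and use $(t,v,w)$ as coordinates on a polydisc in this neighbourhood. The vector $\xi$ has
\begin{equation}\label{xi}
\text{position }\ \bigl(t^{a_i}(v_i-t^Nw_i)/a_i\bigr)_i\qquad\text{and components }\ \bigl(t^{a_i-N}v_i\bigr)_i.
\end{equation}
Write $v':=(v_1,\dots,v_d)$ and $p:=(v_{d+1},\dots,v_n,w)$. The $V$-component of $\xi$ does not depend on $p$, and \eqref{expand} becomes
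\begin{equation}\label{system}
S(t,v',p)=\sum_{k=1}^rP_k\bigl(t^{a_1-N}v_1,\dots,t^{a_d-N}v_d\bigr)\,e_k(t,v',p).
\end{equation}
The functions $e_k:=h\cdot\eta_k(\xi)$ are meromorphic, and independent of $m$ and $\sigma$.

\smallskip

{\bf Step 3: Cramer's rule.} Fix a general $(t,v')$. By \eqref{xi}, the map $p\mapsto\xi$ parametrises an open subset of a fibre of $TY\to V$. This fibre is the connected manifold $A\times TZ$, so the $r$ functions $e_k(t,v',\cdot)$ are linearly independent. We can therefore choose $p_1,\dots,p_r$ such that the matrix $\bigl(e_k(t,v',p_j)\bigr)_{j,k}$ is defined and invertible at this $(t,v')$.

The matrix is then invertible over the field of meromorphic functions of $(t,v')$. Let $c$ bound the pole orders along $t=0$ of the entries of its inverse. Solve the $r$ equations obtained by putting $p=p_j$ in \eqref{system}. Their left-hand sides are holomorphic, so each
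$$P_k\bigl(t^{a_1-N}v_1,\dots,t^{a_d-N}v_d\bigr)$$
has a pole of order at most $c$ along $t=0$.

A monomial of $P_k$ with exponent $\alpha$ contributes a multiple of $(v')^\alpha\,t^{-\sum_i(N-a_i)\alpha_i}$, and distinct monomials cannot cancel. Hence every monomial of $P_k$ satisfies
$$\sum_{i\leq d,\ a_i<N}\alpha_i\ \leq\ \sum_{i\leq d}(N-a_i)\alpha_i\ \leq\ c.$$
This proves the lemma. \qed

\begin{remark}
Step 3 is needed because terms with nonconstant coefficients can cancel. On the resolution of $\frac13(1,1)$, with coordinates $s=y_1^3$ and $z=y_2/y_1$, the differential $(y_1dy_2)^3$ has a pole, whereas $(y_1dy_2-y_2dy_1)^3=s^2dz^3$ has none. The parameter $w$ separates the terms, since it moves the position in \eqref{xi} and leaves the velocity fixed.
\end{remark}

\section{The Calabi--Yau and symplectic factors.}\label{Sfac}

\subsection{The Ricci-flat metric.}

Let $Z'$ be irreducible Calabi--Yau or irreducible symplectic, of dimension $n\geq2$, with a K\"ahler form $\omega'$. By Lemma \ref{easy}, it suffices to prove Proposition \ref{factors} for one smooth model. We take a projective log resolution $\rho:Z\to Z'$ which is an isomorphism over $U:=Z'_{\rm reg}$, and a K\"ahler form $\omega_0$ on $Z$.

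Let $E$ be an effective divisor with support $Z\setminus U$. Put $\psi:=-\log|s_E|^2\geq0$, where $s_E$ is its canonical section and the norm comes from a suitably scaled smooth metric. We use the following facts.

\smallskip

(R1) There is a Ricci-flat K\"ahler metric $\omega=\rho^*\omega'+dd^c\phi$ on $U$, with $\phi$ bounded \cite[Theorem 7.5]{EGZ}, \cite{Pau}.

(R2) $\omega_0\leq Ke^{K\psi}\omega$ for some constant $K$. Indeed, the Laplacian estimate of \cite[\S2]{Pau} is a bound of this form for $\omega$ in terms of $\omega_0$. The reverse bound follows, since $\omega^n/\omega_0^n$ is the squared norm of a holomorphic $n$-form on $Z$ vanishing only on $E$.

(R3) The holonomy group of $\omega$ contains $SU(n)$ or $Sp(n/2)$ \cite[Theorems C and D]{CGGN}.\footnote{Theorem C splits the tangent sheaf of a quasi-\'etale cover into a flat summand and summands with holonomy $SU$ or $Sp$, all of trivial determinant. A summand of rank $k>0$ gives a nonzero decomposable $k$-form, which here forces $k=n$. If this summand were flat, Theorem D would provide a quasi-\'etale cover by a torus, which carries $1$-forms.} So it is transitive on the unit sphere, and $\omega$ is not flat.

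\smallskip

From now on, norms, integrals and the Laplacian $\Delta$ refer to $\omega$.

\begin{lemma}\label{liouville}
A subharmonic function $u$ on $U$ with $0\leq u\leq K(1+\psi)$ for some constant $K$ is harmonic.
\end{lemma}

\begin{proof}
On $U$, the form $dd^c\psi$ is the restriction of a smooth representative of $c_1(E)$. Since $\phi$ is bounded, the Bedford--Taylor product $\omega^{n-1}$ puts no mass on $E$. Hence $\Delta\psi$ is integrable, and $\int_U\Delta\psi$ is a multiple of $E\cdot[\rho^*\omega']^{n-1}$. This number is $0$, because $E$ is exceptional.

Choose a smooth convex function $\chi\geq0$ with $\chi(0)=1$ and $\chi=0$ on $[2,+\infty)$. The functions $\chi_j:=\chi(\psi/j)$ have compact support in $U$ and increase to $1$. We have $\Delta\chi_j=\alpha_j+\beta_j$, where
$$\alpha_j:=j^{-2}\chi''(\psi/j)|d\psi|^2\geq0,\qquad\beta_j:=j^{-1}\chi'(\psi/j)\Delta\psi.$$
On the supports of these functions, $u\leq 3Kj$. Dominated convergence gives $\int u\beta_j\to0$, and also
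$$j\int\alpha_j=-j\int\beta_j\longrightarrow-\chi'(0)\int\Delta\psi=0,$$
so that $\int u\alpha_j\to0$. Thus $\int\chi_j\Delta u=\int u\Delta\chi_j\to0$, and the positive measure $\Delta u$ vanishes.
\end{proof}

\subsection{Proof of Proposition \ref{factors}.}

Suppose that $R_m(Z,L)\neq0$ for some $L$ and infinitely many $m$. By weak compactness of positive currents, $\cO_{\mathbb P(\Omega^1_Z)}(1)$ has a singular metric with semipositive curvature. In other words, there is a plurisubharmonic function $\varphi\not\equiv-\infty$ on $TZ$ with $\varphi(\lambda\xi)=\varphi(\xi)+\log|\lambda|$. It is bounded above on the unit sphere bundle of $\omega_0$, so (R2) gives a constant $K$ with
\begin{equation}\label{growth}
\varphi(\xi)\leq\log|\xi|+K(1+\psi)\qquad\text{on }TU.
\end{equation}
We shall show that $\varphi$ is invariant under parallel transport. We work on $TU$, away from the zero section.

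\smallskip

{\bf Step 1: The horizontal Laplacian.} For $\xi\in T_xU$, choose a local holomorphic vector field $\tau$ with $\tau(x)=\xi$ and $\nabla\tau(x)=0$. For $F$ smooth on $TU$, put $\Delta_\hor F(\xi):=\Delta(F\circ\tau)(x)$. Up to a positive constant, this is the trace of the Levi form of $F$ on the horizontal space at $\xi$. So $\Delta_\hor$ is a differential operator with smooth coefficients, which sends plurisubharmonic functions to positive measures.

Let $\xi_i(t)$, for $1\leq i\leq 2n$, be the parallel transports of $\xi$ along geodesics whose initial velocities form a real orthonormal basis. Then
$$\Delta_\hor F(\xi)=\sum_i\frac{d^2}{dt^2}\Big|_{t=0}F(\xi_i(t)).$$
Indeed, the two sides differ by $dF$ applied to the vertical vector $\operatorname{tr}\nabla^2\tau(x)$. As $\tau$ is holomorphic, this vector is $-\operatorname{Ric}(\xi)=0$.

Parallel transport is isometric on the fibres. For any test function $\theta\geq0$ on $(0,+\infty)$, we therefore get
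\begin{equation}\label{average}
\Delta\int_{T_xU}F\,\theta(|\xi|)\,d\xi=\int_{T_xU}(\Delta_\hor F)\,\theta(|\xi|)\,d\xi.
\end{equation}
By density this holds for distributions $F$, the integrals being direct images.

\smallskip

{\bf Step 2: Invariance of $\varphi$.} Put $\gamma(t):=\log(1+e^t)$, and take for $F$ the plurisubharmonic function $\gamma(\varphi)\geq0$. By \eqref{growth} and \eqref{average}, Lemma \ref{liouville} applies to the fibre integral of $F\,\theta(|\xi|)$. The positive measure $\theta(|\xi|)\,\Delta_\hor F$ thus has zero direct image. Since $\theta$ is arbitrary, $\Delta_\hor\gamma(\varphi)=0$.

The bounded increasing function $\beta(t):=2\arctan e^{t/2}$ satisfies $(\beta')^2=\gamma''$. In a chart, let $\varphi_\varepsilon$ be smooth plurisubharmonic functions decreasing to $\varphi$. Write $d_\hor$ for the restriction of $d$ to horizontal vectors. The chain rule gives
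$$|d_\hor\beta(\varphi_\varepsilon)|^2\leq\Delta_\hor\gamma(\varphi_\varepsilon).$$
The right-hand side tends weakly to $0$, hence $d_\hor\beta(\varphi)=0$ as a distribution.

It follows that $\varphi$ is invariant almost everywhere under the flow of the horizontal lift of any compactly supported, time-dependent vector field on $U$. The invariance holds everywhere, because a plurisubharmonic function equals its essential upper limit at each point. These flows realise parallel transport along all paths.

\smallskip

{\bf Step 3: Conclusion.} By (R3) and Step 2, $\varphi$ is constant on the unit sphere bundle of $U$. Hence $\log|\xi|$ is plurisubharmonic, which means that the bisectional curvatures of $\omega$ are nonpositive. The Ricci curvature is a sum of bisectional curvatures and is zero, so they all vanish. Thus $\omega$ is flat, contradicting (R3). \qed

\begin{thebibliography}{CGGN}

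\bibitem[BGL]{BGL} B. Bakker, H. Guenancia, C. Lehn. Algebraic approximation and the decomposition theorem for K\"ahler Calabi--Yau varieties. Invent. Math. 228 (2022). arXiv:2012.00441.

\bibitem[Cam]{Cam} F. Campana. Numerical and Kodaira dimensions of cotangent bundles. Ann. Fac. Sci. Toulouse Math. (6) 33 (2024), 523--573. arXiv:2203.03273.

\bibitem[CGGN]{CGGN} B. Claudon, P. Graf, H. Guenancia, P. Naumann. K\"ahler spaces with zero first Chern class: Bochner principle, Albanese map and fundamental groups. J. Reine Angew. Math. 786 (2022). arXiv:2008.13008.

\bibitem[DL]{DL} J. Denef, F. Loeser. Motivic integration, quotient singularities and the McKay correspondence. Compositio Math. 131 (2002), 267--290.

\bibitem[EGZ]{EGZ} P. Eyssidieux, V. Guedj, A. Zeriahi. Singular K\"ahler--Einstein metrics. J. Amer. Math. Soc. 22 (2009), 607--639.

\bibitem[Gac]{Gac} C. Gachet. Positivity of the cotangent sheaf of singular Calabi--Yau varieties. arXiv:2009.10044.

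\bibitem[GGK]{GGK} D. Greb, H. Guenancia, S. Kebekus. Klt varieties with trivial canonical class: holonomy, differential forms, and fundamental groups. Geom. Topol. 23 (2019). arXiv:1704.01408.

\bibitem[HP19]{HP19} A. H\"oring, T. Peternell. Algebraic integrability of foliations with numerically trivial canonical bundle. Invent. Math. 216 (2019). arXiv:1710.06183.

\bibitem[HP20]{HP20} A. H\"oring, T. Peternell. A nonvanishing conjecture for cotangent bundles. arXiv:2006.05225.

\bibitem[Kaw]{Kaw} Y. Kawamata. Minimal models and the Kodaira dimension of algebraic fiber spaces. J. Reine Angew. Math. 363 (1985), 1--46.

\bibitem[Kob]{Kob} S. Kobayashi. The first Chern class and holomorphic symmetric tensor fields. J. Math. Soc. Japan 32 (1980), 325--329.

\bibitem[Kol]{Kol} J. Koll\'ar. Lectures on resolution of singularities. Ann. of Math. Studies 166, Princeton University Press, 2007.

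\bibitem[Mis]{Mis} E. C. Mistretta. Holomorphic symmetric differentials and a birational characterization of Abelian varieties. arXiv:1808.00865.

\bibitem[Pau]{Pau} M. P\u{a}un. Regularity properties of the degenerate Monge--Amp\`ere equations on compact K\"ahler manifolds. Chin. Ann. Math. Ser. B 29 (2008). arXiv:math/0609326.

\bibitem[Sak]{Sak} F. Sakai. Symmetric powers of the cotangent bundle and classification of algebraic varieties. Lecture Notes in Math. 732, Springer, 1979, 545--563.

\bibitem[Wu]{Wu} X. Wu. On compact K\"ahler manifold with strongly pseudo-effective tangent bundle. arXiv:2110.02931.

\end{thebibliography}

\end{document}
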